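\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Acceleration law for kink ratchets in Klein-Gordon lattices free of the Peierls-Nabarro potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Undamped kink motion under the force $A\cos(\Omega t+\varphi)$ is analyzed for a class of Hamiltonian Klein-Gordon lattices without the Peierls-Nabarro potential (PNp). Uniform acceleration of such kinks is known from simulations [arXiv:0911.1515]. We derive it, with error bounds, from the equations of the infinite lattice, for a weak non-resonant force that is switched on smoothly. A running kink is displaced by $at^2$, to leading order, up to times of order $A^{-2}/\ln(1/A)$. Here $a=A^2[(m_1^2-\Omega^2)^{-1}-(m_2^2-\Omega^2)^{-1}]/8\mu$, and $m_1$, $m_2$ are the frequencies of uniform oscillations in the two vacua. The mean force is exactly independent of the lattice spacing and has no resonance at the kink's internal modes. The mass $\mu$ is the continuum mass times the squared arc-to-chord ratio of the curve of static kinks, so that discreteness always lowers the acceleration.
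\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

A force of zero average can transport a particle or a soliton in a preferred direction when a symmetry of the system is broken \cite{Reimann}. For Klein-Gordon kinks this ratchet effect goes back to Marchesoni \cite{Marchesoni}. Salerno and Quintero attributed it to a coupling between the translational and internal modes of the kink \cite{SQ}. Quintero, S\'anchez-Rey and Salerno developed this picture into a two-coordinate approximation for the asymmetric double sine-Gordon equation, and found a drift in the presence of damping but no net transport without it \cite{QSS}.

On a conventional lattice the kink has to overcome the Peierls-Nabarro potential (PNp). This leads to a threshold in the driving amplitude, to frequency locking and to chaotic transport \cite{ZS,CSS}, which have been described by collective coordinates for the damped sine-Gordon chain \cite{SQCA}. Speight and Ward \cite{SW} and Speight \cite{Sp97,Sp99} constructed lattices in which static kinks form a continuous family and the PNp is absent. They modeled slow kinks by geodesic motion along this family. Scattering of phonons by PNp-free kinks has recently been simulated in \cite{Saadatmand}.

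Dmitriev, Khare and Suchkov \cite{DKS} applied a harmonic force to an undamped lattice of Speight's type with an asymmetric double well. In their simulations the kink followed a parabola $at^2+v_0t+x_0$. The coefficient $a$ scaled as the squared amplitude and showed no appreciable dependence on the phase of the force, on the initial position or, away from resonances, on the lattice spacing $h$. We are not aware of a derivation of this behavior or of a formula for $a$.

Related effects are known in the continuum. Roma\'nczukiewicz showed that radiation pushes a kink between vacua of different mass so that the lighter vacuum expands \cite{Rom}. Vilhena, Avelino and dos Santos found a recoil in the same direction for a radiating wall \cite{VAS}. Kapitza's averaging \cite{LL} has been applied to kinks under high-frequency forces \cite{KGP,AQM}. These works use formal expansions or the balance of field momentum. They give no error bounds, and the momentum balance rests on a continuous translation symmetry that the lattice lacks.

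In the present study we obtain $a$ in closed form and prove the parabolic law for a general analytic double well. The spacing $h$ need not be small, and for the model of \cite{DKS} all spacings used there are allowed. The law is proved over a time in which the kink passes of order $A^{-2}/\ln^2(1/A)$ sites, where $A$ is the amplitude of the force. We also determine exactly how $a$ depends on $h$. Unlike in \cite{DKS}, the force is switched on smoothly. The long-time estimate uses Neishtadt's method of exponentially accurate averaging \cite{Neishtadt}. The idea of controlling fast oscillations by their total action is that of Benettin, Galgani and Giorgilli \cite{BGG}; see \cite{GL,KW} for related results on Hamiltonian slow manifolds.

The plan is as follows. Section \ref{sec:Model} introduces the lattice and the force. Section \ref{sec:Static} treats the static kinks, their linear response and their mass. The law of motion is stated and proved in Sec.~\ref{sec:Ratchet}, and Sec.~\ref{sec:Concl} summarizes the results.

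\section{Discrete Klein-Gordon model with asymmetric potential} \label{sec:Model}

\subsection{General formulation}

Let the on-site potential be $V=g^2/2$, where $g=G'$ is real analytic on the real line. We assume that $g$ is positive between two simple zeros $\phi_1<\phi_2$, and put $m_1=g'(\phi_1)>0$ and $m_2=-g'(\phi_2)>0$. Following \cite{Sp99,DKS}, define
\begin{equation} \label{v}
v(x,y)=\frac{y-x}{h}-\frac{G(y)-G(x)}{y-x}
=\frac{y-x}{h}-\int_0^1 g\big(x+s(y-x)\big)\,ds .
\end{equation}
The potential energy is $W=(h/2)\sum_n v(\phi_{n-1},\phi_n)^2$. We use the product $\la u,w\ra=h\sum_n u_nw_n$, extended bilinearly to complex sequences, and write $\|\cdot\|$ for the corresponding Hilbert norm on $\ell^2$. With $(\nabla W)_n=h^{-1}\partial W/\partial\phi_n$, the driven lattice is
\begin{equation} \label{eom}
\ddot\phi=-\nabla W(\phi)+F(t)\one ,
\end{equation}
where $\one_n=1$ for all integers $n$. This is a smooth ordinary differential equation on bounded sequences, so its solutions are unique. We assume throughout that
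\begin{equation} \label{hcond}
\mbox{either}\quad h\max_{[\phi_1,\phi_2]}|g'|<2,
\qquad\mbox{or}\quad g\ \mbox{is concave and}\ hm_1<2 .
\end{equation}

The force is
\begin{equation} \label{force}
F(t)=A\rho(\tau)\cos\theta,\qquad \tau=At,\qquad \theta=\Omega t+\varphi .
\end{equation}
Here $0\le\rho\le1$ is any $C^\infty$ function that vanishes for $\tau\le0$ and equals $1$ for $\tau\ge\tau_s$, with $\tau_s>0$ arbitrary. Constants $C$, $c$ and those implied by $O(\cdot)$ never depend on $A$, $t$ or $\varphi$.

A uniform state $\phi=b(t)\one$ obeys the $h$-independent equation
\begin{equation} \label{vac}
\ddot b+V'(b)=F(t).
\end{equation}
The susceptibility and the phonon band of the vacuum $\phi_j$ are
\begin{equation} \label{band}
\chi_j=\frac{1}{m_j^2-\Omega^2},\qquad
\omega_j^2(k)=m_j^2\cos^2\frac k2+\frac{4}{h^2}\sin^2\frac k2 .
\end{equation}

\subsection{Polynomial asymmetric potential}

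The model simulated in \cite{DKS} has
\begin{equation} \label{poly}
g(\phi)=-0.643049\,\phi^4+0.626843\,\phi+0.706344 ,
\end{equation}
so that $\phi_1\approx-0.7687$, $\phi_2\approx1.2313$, $m_1\approx1.795$ and $m_2\approx4.175$. This $g$ is concave, and Eq.~(\ref{hcond}) holds for $h<2/m_1\approx1.114$. The spacings $0.3$, $0.6$ and $0.9$ of that work are therefore covered.

\section{Properties of static kinks} \label{sec:Static}

\subsection{The family of kinks and its spectrum}

Existence of monotone kinks is due to Speight \cite{Sp97,Sp99}. We need an analytic parametrization. We also need the case $hm_2>2$, in which one tail oscillates.

\begin{lemma} \label{lem:kink}
There is a function $\Phi(x)$, real on the real axis and holomorphic in a strip around it, with $v(\Phi(x-h),\Phi(x))=0$. It tends exponentially to $\phi_1$ as ${\rm Re}\,x\to-\infty$ and to $\phi_2$ as ${\rm Re}\,x\to+\infty$. For small $h$, the strip and the exponential bounds can be chosen independent of $h$.
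\end{lemma}

\pf In the first case of Eq.~(\ref{hcond}), $v_y>0>v_x$ on $[\phi_1,\phi_2]^2$. For $x$ in ${\cal I}=(\phi_1,\phi_2)$ this gives $v(x,\phi_1)<0<v(x,\phi_2)$. Hence $v(x,y)=0$ has a unique root $y=f(x)$ in ${\cal I}$.

In the second case $v_y\ge1/h-m_1/2>0$ for $x,y\ge\phi_1$. Let ${\cal I}$ be the bounded interval on which $x>\phi_1$ and $G(x)>G(\phi_1)$. There $v(x,\phi_1)<0$, so there is a unique root $y=f(x)>\phi_1$. It lies in ${\cal I}$, because $v=0$ implies
\begin{equation} \label{Gstep}
G(y)-G(x)=(y-x)^2/h .
\end{equation}

In both cases $G$ is bounded and nondecreasing along an orbit of $f$, so the steps tend to zero. Every limit point is then a zero of $g$ with $G>G(\phi_1)$, and the orbit converges to $\phi_2$. The map $f$ is analytic, with
\[
f'(\phi_1)=\lambda=\frac{2+hm_1}{2-hm_1}>1,\qquad
f'(\phi_2)=\frac{2-hm_2}{2+hm_2}\in(-1,1).
\]
By Koenigs' theorem \cite{Milnor} there is a convergent series ${\cal P}(z)=\phi_1+z+\sum_{k\ge2}p_kz^k$ with ${\cal P}(\lambda z)=f({\cal P}(z))$. Put $\Phi(x)={\cal P}(\lambda^{x/h})$ far to the left, and continue by $\Phi(x+h)=f(\Phi(x))$. Finitely many steps carry the values on one period of a thin strip into a disc around $\phi_2$ on which $f$ contracts. This proves the claim for fixed $h$.

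For small $h$ the implicit function theorem gives $f(x)=x+h\gamma(x,h)$. Here $\gamma$ is holomorphic near $[\phi_1,\phi_2]\times\{0\}$, $\gamma(x,0)=g(x)$ and $\gamma(\phi_j,h)=0$. The recursion for $p_k$ has the divisors $(\lambda^k-\lambda)/h\ge m_1$, so ${\cal P}$ has a convergent majorant independent of $h$. Also $h^{-1}\ln\lambda\to m_1$. A real orbit passes from a fixed neighborhood of $\phi_1$ to one of $\phi_2$ in $O(1/h)$ steps. Each step multiplies complex distances by at most $1+Ch$, so a strip of fixed width survives the passage. Finally, $|f(x)-\phi_2|\le(1-hm_2/2)|x-\phi_2|$ on a fixed disc around $\phi_2$. \eop

The static kink at position $X$ is $K_n(X)=\Phi(nh-X)$. Increasing $X$ enlarges the region occupied by $\phi_1$. We put
\begin{equation}
M(X)=\la K',K'\ra,\qquad L(X)=\nabla^2W(K)=D^{T}D,
\end{equation}
where $D$ is the linearization of $\phi\mapsto\{v(\phi_{n-1},\phi_n)\}$ at $K(X)$. Replacing $X$ by $X+h$ shifts everything by one site. Hence $M$ is $h$-periodic, and bounds obtained on one period hold for all $X$.

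The operator $L$ is tridiagonal and its coefficients tend to those of the vacua. Its essential spectrum therefore consists of the two bands in Eq.~(\ref{band}), which do not contain zero. The equation $Du=0$ is the recursion $u_n=f'(K_{n-1})u_{n-1}$, and $f'(K_n)\ne0$ far to the left. Thus zero is a simple isolated eigenvalue, with eigenvector $K'$. It follows that
\begin{equation}
\Sigma=\{\omega>0:\ \omega^2\in{\rm spec}\,L(X)\ \mbox{for some real}\ X\}
\end{equation}
is a compact subset of $(0,\infty)$. It consists of the phonon frequencies and the frequencies of the internal modes.

\subsection{Linear response and mean force}

Let $\Omega>0$ lie outside $\Sigma$. Put $\sigma_2=(K-\phi_1\one)/(\phi_2-\phi_1)$ and $\sigma_1=\one-\sigma_2$. The sequences $(L-m_j^2)\sigma_j$ decay exponentially, so we may define
\begin{equation} \label{w}
w=\sum_j\chi_j\sigma_j+\tilde w,\qquad
\tilde w=-(L-\Omega^2)^{-1}\sum_j\chi_j(L-m_j^2)\sigma_j\in\ell^2 .
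\end{equation}
Then $(L-\Omega^2)w=\one$, so $w$ is the linear response of the lattice with a kink. It tends to $\chi_1$ on the left and to $\chi_2$ on the right. The kink will be shown to move in the potential $A^2U(X)$, where
\begin{equation} \label{U}
U'(X)=\tfrac14\la w,L'(X)w\ra,\qquad U(0)=0 .
\end{equation}
The sum converges because the entries of $L'$ decay exponentially. The next identity replaces the momentum balance of the continuum.

\begin{lemma} \label{lem:sum}
The function $U(X)+\Gamma X$ is $h$-periodic, where
\begin{equation} \label{Gamma}
\Gamma=\tfrac14(\chi_1-\chi_2).
\end{equation}
\end{lemma}

\pf Differentiating the equation for $w$ gives $L'w=-(L-\Omega^2)w'$. Multiply by $hw_n$, sum over $|n|\le N$, and move the symmetric tridiagonal operator onto $w$. The result is $-h\sum_{|n|\le N}w_n'$ plus boundary terms. Each boundary term contains a factor $w_n'$ with $|n|\ge N$. Since $w'$ is a continuous $\ell^2$-valued function, these terms tend to zero uniformly on a period. Now integrate from $X$ to $X+h$ and use $w_n(X+h)=w_{n-1}(X)$. The sum telescopes to $-h(w_{-N-1}-w_N)$, whose limit is $-h(\chi_1-\chi_2)$. \eop

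To leading order, $A^2\chi_j/4$ is the mean Lagrangian density of the driven vacuum $\phi_j$. Thus $A^2\Gamma$ is the difference of the pressures of the two vacua.

\subsection{Mass of the kink}

Define
\begin{equation} \label{mu}
\mu=\Big(\frac1h\int_0^h\sqrt{M(X)}\,dX\Big)^2,\qquad M_0=G(\phi_2)-G(\phi_1).
\end{equation}
Here $M_0$ is the mass of the continuum kink. The quantity $h\sqrt\mu$ is the length of one period of the curve $K(X)$, and it does not depend on the parametrization.

\begin{lemma} \label{lem:mass}
{\rm (i)} For every $h$ allowed by Eq.~(\ref{hcond}),
\begin{equation} \label{arc}
\frac{\mu}{M_0}=\Bigg(\frac{\int_0^h\|K'(X)\|\,dX}{\|K(h)-K(0)\|}\Bigg)^2>1 .
\end{equation}
{\rm (ii)} As $h\to0$,
\begin{equation} \label{muexp}
\mu=M_0+\frac{h^2}{12}\int_{\phi_1}^{\phi_2}g\,g'^2\,d\phi+O(h^4).
\end{equation}
{\rm (iii)} If $\Omega$ is fixed and its distance from $\Sigma$ stays bounded below as $h\to0$, then $U'(X)=-\Gamma+O(e^{-c/h})$ uniformly in $X$.
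\end{lemma}

\pf (i) Summing Eq.~(\ref{Gstep}) along the kink gives
\begin{equation} \label{chord}
\|K(X+h)-K(X)\|^2=h\sum_n(K_n-K_{n-1})^2=h^2M_0 .
\end{equation}
An arc is at least as long as its chord. Equality would force the unit vector along $K'(0)$ to equal its own shift, which is impossible in $\ell^2$.

(ii) Consider an $h$-periodic function that is holomorphic in a fixed strip and bounded there by a power of $1/h$. Shifting the contour in its Fourier coefficients shows that on the real axis it differs from its mean by $O(e^{-c/h})$. By Lemma \ref{lem:kink} this applies to $M$, so $\mu=\int\Phi'^2dx+O(e^{-c/h})$. Averaging Eq.~(\ref{chord}) over $X$ and using Plancherel's theorem gives
\[
M_0=\frac1{h^2}\int[\Phi(x+h)-\Phi(x)]^2dx
=\int\Phi'^2dx-\frac{h^2}{12}\int\Phi''^2dx+O(h^4).
\]
Expanding $v(\Phi(x-h/2),\Phi(x+h/2))=0$ gives $\Phi'=g(\Phi)+O(h^2e^{-c|x|})$ in a strip. Hence $\Phi''=g'(\Phi)\Phi'+O(h^2e^{-c|x|})$ and $\int\Phi''^2dx=\int gg'^2d\phi+O(h^2)$.

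(iii) The $X$-dependent coefficients of $D$ are averages of $g'$. So $\|D(X)-D(x)\|\le C|X-x|$ uniformly in $h$, where $x={\rm Re}\,X$. With $\Lambda=(L(x)+1)^{-1/2}$ we have $\|D(x)\Lambda\|\le1$, and therefore $\|\Lambda[L(X)-L(x)]\Lambda\|\le C|X-x|$. By assumption $\Lambda[L(x)-\Omega^2]\Lambda$ has a uniformly bounded inverse. A Neumann series now bounds $(L(X)-\Omega^2)^{-1}$ in a fixed strip. By Eqs.~(\ref{w}) and (\ref{U}), $U'$ is bounded there by a power of $1/h$. Its mean is $-\Gamma$, and the observation made in (ii) applies. \eop

\section{Kink ratchets} \label{sec:Ratchet}

\subsection{Law of motion}

We take the initial conditions
\begin{equation} \label{ic}
\phi(0)=K(X_0),\qquad \dot\phi(0)=Au_0K'(X_0),
\end{equation}
so that $u_0=0$ is a kink at rest. Let $Y(\tau)$ solve the $A$-independent problem
\begin{equation} \label{Y}
M(Y)Y''+\tfrac12M'(Y)Y'^2=-\rho(\tau)^2\,U'(Y),\qquad Y(0)=X_0,\quad Y'(0)=u_0 .
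\end{equation}
For $\tau\ge\tau_s$ it conserves ${\cal E}=MY'^2/2+U(Y)$. We use two non-resonance conditions.
\begin{itemize}
\item[(N1)] $\Omega\notin\Sigma$, neither $m_1/\Omega$ nor $m_2/\Omega$ is an integer, and $4\Omega^2$ is not an eigenvalue of any $L(X)$.
\item[(N2)] $2\Omega\notin\Sigma$, $3\Omega\notin\Sigma$, and $\Omega$ is not a sum of two elements of $\Sigma$.
\end{itemize}
Both hold for all $\Omega<\frac13\min\Sigma$ except the values $m_j/k$ with integer $k$. Condition (N1) allows the second harmonic to lie in a phonon band.

\begin{theorem} \label{th:short}
Assume (N1) and fix $\tau_1>0$. As $A\to0$, the solution of Eqs.~(\ref{eom}), (\ref{force}) and (\ref{ic}) satisfies
\[
\sup_{0\le t\le\tau_1/A}\ \sup_n\big|\phi_n(t)-K_n(Y(At))\big|\to0 .
\]
If $2\Omega\notin\Sigma$, this quantity is $O(A)$.
\end{theorem}

Note that $\Gamma\ne0$ exactly when $m_1\ne m_2$. In the main result we take $\Gamma>0$. The case $\Gamma<0$ is the same with the direction of $X$ reversed. We call the kink {\em running} if $Y(\tau)\to+\infty$.

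\begin{theorem} \label{th:long}
Assume (N1), (N2) and $\Gamma>0$. In each of the following cases there are $c,C>0$ such that the conclusion holds for all small $A$ and all
\begin{equation} \label{time}
0\le t\le\frac{c}{A^2\ln(1/A)} .
\end{equation}
{\rm (a)} If the kink is running, there is a function $X(t)$ with
\begin{equation} \label{law}
\sup_n\big|\phi_n(t)-K_n(X(t))\big|\le C(A+A^4t^2),\qquad
\big|X(t)-X_0-at^2\big|\le C(At+A^4t^3),
\end{equation}
where
\begin{equation} \label{acc}
a=\frac{A^2\Gamma}{2\mu}=\frac{A^2}{8\mu}\left(\frac1{m_1^2-\Omega^2}-\frac1{m_2^2-\Omega^2}\right).
\end{equation}
{\rm (b)} If $X_-<Y(\tau_s)<X_+$ and $U(X_\pm)>{\cal E}$, then $\sup_n|\phi_n(t)-K_n(X(t))|\le CA$ for some $X(t)\in[X_-,X_+]$.
\end{theorem}

The relative error of the parabola in Eq.~(\ref{law}) is $O(1/(At)+A^2t)$. It is small for all $t\gg1/A$ in the range (\ref{time}).

To see which kinks run, introduce the length coordinate
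\begin{equation} \label{xi}
\xi(X)=\mu^{-1/2}\int_0^X\sqrt{M}\,dX=X+O(1).
\end{equation}
Equation (\ref{Y}) becomes $\mu\xi''=-\rho^2\,dU/d\xi$, which describes a particle in a tilted periodic potential. There are three simple sufficient conditions.
\begin{itemize}
\item If $U'<0$ everywhere, every kink runs. This is the case for small $h$ under the assumption of Lemma \ref{lem:mass}(iii).
\item For any $h$, the kink runs if $u_0$ is large enough.
\item For any $h$, let $X_0$ be the largest point at which $U$ takes a given regular value. Then $U'(X_0)<0$ and $U<U(X_0)$ to the right of $X_0$. So a kink at rest at $X_0$ runs if $\tau_s$ is small.
\end{itemize}
For a running kink, $\mu\xi'^2/2=\Gamma\xi+O(1)$. Hence $(\sqrt\xi)'=(\Gamma/2\mu)^{1/2}+O(1/\xi)$ and
\begin{equation} \label{Yas}
Y(\tau)=\frac{\Gamma\tau^2}{2\mu}+O(\tau)\qquad(\tau\to\infty).
\end{equation}
Thus (N1) alone already gives Eq.~(\ref{acc}), if one takes first $A\to0$ and then $At\to\infty$.

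The next five subsections prove the two theorems.

\subsection{Driven vacua}

Let $b_j(t)$ solve Eq.~(\ref{vac}) with $b_j(0)=\phi_j$ and $\dot b_j(0)=0$. By (N1), $\Omega^2\partial_\theta^2+m_j^2$ is invertible on $2\pi$-periodic functions. The implicit function theorem gives a periodic solution $B_j(A,\theta)$ of $\Omega^2B_{\theta\theta}+V'(B)=A\cos\theta$ near $\phi_j$, analytic in $A$.

\begin{lemma} \label{lem:vac}
Under (N1), for $0\le t\le\tau_1/A$,
\begin{equation} \label{bexp}
b_j=\phi_j+\sum_{k=1}^4A^k\beta_{jk}(\tau,\theta)+O(A^4),
\end{equation}
and the expansion may be differentiated once in $t$. Here $\beta_{jk}$ is a trigonometric polynomial in $\theta$ of degree at most $k$, $\beta_{j1}=\chi_j\rho\cos\theta$, and the $\theta$-average of $\beta_{j2}$ is $-\rho^2\chi_j^2V'''(\phi_j)/4m_j^2$. If (N2) also holds, then
\begin{equation} \label{bB}
|b_j-B_j|+|\dot b_j-\dot B_j|\le CA^4\qquad\mbox{for}\quad \tau_s/A\le t\le A^{-2}.
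\end{equation}
\end{lemma}

\pf We drop the index $j$. Insert the sum in Eq.~(\ref{vac}) with $d/dt=\Omega\partial_\theta+A\partial_\tau$. At order $k\ge2$,
\[
(\Omega^2\partial_\theta^2+m^2)\beta_k=-2\Omega\partial_\theta\partial_\tau\beta_{k-1}-\partial_\tau^2\beta_{k-2}-N_k,\qquad\beta_0=0 .
\]
Here $N_k$ is a combination of products of earlier $\beta$'s whose indices add up to $k$, and $N_2=V'''(\phi_j)\beta_1^2/2$. This determines the $\beta_k$ and gives their stated properties. They vanish for $\tau\le0$, and for $\tau\ge\tau_s$ they are the Taylor coefficients of $B$. The error $\delta$ in Eq.~(\ref{bexp}) has zero initial data and obeys $\ddot\delta+m^2\delta=O(A|\delta|+A^5)$ while $|\delta|\le A$. Gronwall's inequality gives $|\delta|+|\dot\delta|=O(A^4)$.

For $t\ge\tau_s/A$ put instead $\delta=b-B$ and $z=\dot\delta+im\delta$. Initially $z=O(A^4)$. While $|z|\le A^2$,
\[
\dot z=imz+i\alpha A\cos\theta\,(z-\bar z)+O(A^2|z|),
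\]
with a real constant $\alpha$. By (N2), $\Omega\ne2m$. The substitution
\[
z=z_1+\frac{\alpha A}{2}\Big(\frac{e^{i\theta}}{2m-\Omega}+\frac{e^{-i\theta}}{2m+\Omega}\Big)\bar z_1
\]
removes the term with $\bar z$ at order $A$. The other term of order $A$ only rotates $z_1$. Hence $d|z_1|/dt\le CA^2|z_1|$, and Eq.~(\ref{bB}) follows. \eop

\subsection{Exact collective coordinates}

The oscillating vacua carry infinite energy. As is customary for driven kinks \cite{OS}, we separate them off. Put
\begin{equation} \label{Psi}
\Psi(X,t)=\sum_jb_j(t)\sigma_j(X)+F(t)\tilde w(X).
\end{equation}
By Eq.~(\ref{vac}) and $\sigma_1+\sigma_2=\one$, the residual of $\Psi$ at fixed $X$ is
\begin{equation} \label{E}
E=\Psi_{tt}+\nabla W(\Psi)-F\one=\nabla W(\Psi)-\sum_jV'(b_j)\sigma_j+\ddot F\tilde w .
\end{equation}
Let ${\bf d}$ collect the numbers $b_j-\phi_j$, $\dot b_j$, $F$, $\dot F$ and $\ddot F$, all of which are $O(A)$. Then $E$, $\Psi_X$ and $\Psi_{tX}$ are bounded holomorphic $\ell^2$-valued functions of $X$ in a strip and of small ${\bf d}$. At ${\bf d}=0$ we have $\Psi=K$.

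Write $\phi=\Psi(X,t)+\eta$ with $\eta\in\ell^2$, and consider the finite Lagrangian
\begin{equation} \label{Lag}
{\cal L}=\tfrac12\|\dot X\Psi_X+\dot\eta\|^2-\dot X\la\Psi_{tX},\eta\ra-\la E,\eta\ra-W_2-{\cal U},
\end{equation}
where
\[
W_2=\int_0^1\la\nabla W(\Psi+s\eta)-\nabla W(\Psi),\eta\ra\,ds,\qquad
{\cal U}(X,t)=\int_0^X\la E,\Psi_X\ra\,dX .
\]
We have $\nabla_\eta W_2=\nabla W(\phi)-\nabla W(\Psi)$ and
\begin{align*}
\ddot\phi&=\Psi_{tt}+\dot X\Psi_{tX}+\frac{d}{dt}(\dot X\Psi_X+\dot\eta),\\
E_X&=\Psi_{ttX}+\nabla^2W(\Psi)\Psi_X,\\
\partial_XW_2&=\la\nabla W(\phi)-\nabla W(\Psi)-\nabla^2W(\Psi)\eta,\Psi_X\ra .
\end{align*}
These identities give
\begin{equation} \label{var}
\delta\!\int{\cal L}\,dt=-\int\big\la\ddot\phi+\nabla W(\phi)-F\one,\ \Psi_X\delta X+\delta\eta\big\ra\,dt .
\end{equation}

To remove the redundancy in $(X,\eta)$ we use Kato's parallel transport \cite{Kato}. Let $e=K'/\sqrt M$, and let $J(X)$ solve $J'u=e'\la e,Ju\ra-e\la e',Ju\ra$ with $J(0)=1$. For real $X$ it is orthogonal and maps ${\cal H}=e(0)^\perp$ onto $e(X)^\perp$. On ${\cal H}$ define
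\[
\nu(X)=(J^{-1}LJ)^{1/2},\qquad T(X)=J\nu^{-1/2}.
\]
For real $X$, $\nu$ is self-adjoint with spectrum in $\Sigma$. Both operators are bounded and holomorphic in a sufficiently thin strip.

Set $\eta=T(X)q$ with $q\in{\cal H}$. For small ${\bf d}$ and $q$, the map $(\delta X,\delta q)\mapsto\delta\phi$ is an isomorphism onto $\ell^2$. By Eq.~(\ref{var}), the Euler-Lagrange equations for $(X,q)$ are therefore equivalent to Eq.~(\ref{eom}).

Up to terms of third order in $({\bf d},\dot X,q,\dot q)$, the first term of Eq.~(\ref{Lag}) is $M\dot X^2/2+\la\dot q,\nu^{-1}\dot q\ra/2$, the second vanishes, and $W_2=\la q,\nu q\ra/2$. Let $P$ and $p$ be the momenta conjugate to $X$ and $q$, and put $\zeta=(q+ip)/\sqrt2$ and $\bar\zeta=(q-ip)/\sqrt2$. The Legendre transformation gives
\begin{equation} \label{Ham}
H={\cal U}+\frac{P^2}{2M}+\la\bar\zeta,\nu\zeta\ra+\la E,Tq\ra+H_3,
\end{equation}
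with $\dot X=H_P$, $\dot P=-H_X$ and $\dot\zeta=-iH_{\bar\zeta}$. The function $H_3$ is bounded and holomorphic for $X$ in a strip and small $({\bf d},P,\zeta,\bar\zeta)$, and it vanishes to third order in these small variables. No approximation has been made.

\subsection{Times of order $1/A$} \label{sec:short}

Here we prove Theorem \ref{th:short}. Insert Eq.~(\ref{bexp}) in Eq.~(\ref{E}). The term of order $A$ vanishes by Eq.~(\ref{w}). Hence $E=A^2E_2+O(A^3)$, where
\[
E_2=\sum_j\beta_{j2}(L-m_j^2)\sigma_j-2\Omega\rho'\sin\theta\,\tilde w
+\tfrac12\rho^2\cos^2\theta\Big[\nabla^3W(K)(w,w)-\sum_jV'''(\phi_j)\chi_j^2\sigma_j\Big].
\]
Average over $\theta$ and take the product with $K'$. The terms with $m_j^2$ and $V'''$ cancel by Lemma \ref{lem:vac}, and the term with $L$ vanishes because $LK'=0$. Since $\la K',\nabla^3W(K)(w,w)\ra=\la w,L'w\ra$, we find
\begin{equation} \label{mean}
\frac1{2\pi}\int_0^{2\pi}\la E_2,K'\ra\,d\theta=\rho^2U'(X).
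\end{equation}

Initially $X=X_0$, $P=AM(X_0)u_0$ and $\zeta=0$. Consider $t\le\tau_1/A$, for as long as $\|\zeta\|\le A$ and $(X,P/A)$ stays within distance $1$ of $(Y,M(Y)Y')$. Hamilton's equations then read
\begin{align}
\dot X&=P/M+O(A^2), \label{dX}\\
\dot P&=\frac{M'P^2}{2M^2}-A^2\la E_2,K'\ra+O(A^3+\|\zeta\|^2), \label{dP}\\
\dot\zeta&=-i\nu\zeta+A^2\sum_{|l|\le2}e^{il\theta}Q_l+O(A\|\zeta\|+A^3). \label{dz}
\end{align}
The vectors $Q_l$ are smooth functions of $(X,P/A,\tau)$, which ranges over a compact set.

By (N1), $\nu+l\Omega$ is invertible for $l\ge-1$. For $l=-2$ it is self-adjoint and injective, so its range is dense. Given $\delta>0$, a finite partition of unity on the compact set therefore provides smooth vectors $x_l(X,P/A,\tau)$ with $\|i(\nu+l\Omega)x_l-Q_l\|\le\delta$. If $2\Omega\notin\Sigma$, we can take $\delta=0$.

Put $\zeta_1=\zeta-A^2\sum_le^{il\theta}x_l$. The arguments of $x_l$ change at the rate $O(A)$, and the term $-i\nu\zeta_1$ does not change the norm. Hence
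\[
\frac{d}{dt}\|\zeta_1\|\le CA\|\zeta_1\|+5\delta A^2+C_\delta A^3,
\]
and so $\|\zeta\|\le C\delta A+C_\delta A^2$. Thus $\|\zeta\|=o(A)$, and $\|\zeta\|=O(A^2)$ when $2\Omega\notin\Sigma$.

The oscillating part of $\la E_2,K'\ra$ is removed from Eq.~(\ref{dP}) by adding to $P$ its $\theta$-primitive times $A^2/\Omega$. This creates errors $O(A^2)$ in Eq.~(\ref{dX}) and $O(A^3)$ in Eq.~(\ref{dP}). By Eq.~(\ref{mean}), the resulting equations for $(X,P/A)$ in the time $\tau$ are the Hamiltonian form of Eq.~(\ref{Y}), with errors $O(A+\|\zeta\|^2/A^2)$. Gronwall's inequality gives $(X,P/A)-(Y,M(Y)Y')\to0$, so the assumed bounds persist up to $t=\tau_1/A$. When $2\Omega\notin\Sigma$ we obtain
\begin{equation} \label{stage1}
X=Y+O(A),\qquad P=AM(Y)Y'+O(A^2),\qquad \|\zeta\|=O(A^2).
\end{equation}
Since $\sup_n|\phi_n-K_n(X)|\le C(A+\|\zeta\|)$, Theorem \ref{th:short} follows. \eop

\subsection{Normal form}

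The constants in the last argument grow exponentially with $\tau_1$. To go further, we remove the terms that change $\|\zeta\|$ or the energy. From now on (N1) and (N2) are assumed, and $\tau_s/A\le t\le A^{-2}$.

Replace $b_j$ by $B_j$ in Eq.~(\ref{Ham}). By Eq.~(\ref{bB}), this changes the vector field by $O(A^4)$ uniformly in $X$; we restore this error in Sec.~\ref{sec:long}. Now ${\bf d}$ is analytic in $A$ and periodic in $\theta$, and $E=O(A^2)$. Let ${\cal U}_0(X,A)$ be the $\theta$-average of ${\cal U}$. By Eq.~(\ref{mean}),
\begin{equation} \label{U0}
\partial_X{\cal U}_0=A^2U'(X)+O(A^3),\qquad {\cal U}_0(0,A)=0 .
\end{equation}
Let ${\cal S}$ be the zero-mean solution of $\Omega{\cal S}_\theta={\cal U}-{\cal U}_0$, and take $P+{\cal S}_X=P+O(A^2)$ as the new momentum. This canonical change gives
\begin{equation} \label{HR}
H={\cal U}_0(X,A)+\frac{P^2}{2M}+\la\bar\zeta,\nu\zeta\ra+R(X,y,\theta),\qquad y=(A,P,\zeta,\bar\zeta).
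\end{equation}

We treat the components of $y$ as independent complex variables, and write $|y|$ for the largest of their norms. For some $\kappa>0$, the function $R$ is bounded and holomorphic for $|{\rm Im}\,X|<3\kappa$ and small $|y|$. It has two further properties.
\begin{itemize}
\item[(P1)] It vanishes to third order at $y=0$.
\item[(P2)] Its coefficient of $A^k$ is a trigonometric polynomial in $\theta$ of degree at most $k$.
\end{itemize}
Property (P2) is inherited from ${\bf d}$.

Let $R_{krs}$ be the part of $R$ of degree $k$ in $A$, $r$ in $\zeta$ and $s$ in $\bar\zeta$. Define $\Pi R$ as the sum of the following terms:
\begin{itemize}
\item the nonzero $\theta$-harmonics of $R_{k00}$ with $k\le3$;
\item $R_{k10}$ and $R_{k01}$ with $k\le3$;
\item $R_{k20}$ and $R_{k02}$ with $k\le1$.
\end{itemize}

\begin{lemma} \label{lem:nf}
There are $\kappa,c_1,C>0$ such that the following holds for all small $\eps$. On the domain $|{\rm Im}\,X|<\kappa$, $|y|<\eps$, there is a real holomorphic canonical transformation, periodic in $\theta$, that moves $X$, $P$, $\zeta$ and $\bar\zeta$ by at most $C|y|^2$. It preserves the form of Eq.~(\ref{HR}) and property (P2), and the new remainder satisfies
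\begin{equation} \label{nf}
|R|\le C|y|^3,\qquad |\Pi R|\le C\eps^3e^{-c_1/\eps}.
\end{equation}
\end{lemma}

\pf {\em Scaling.} Divide $y$ by $\eps$ and $H$ by $\eps^2$, and introduce a variable $I$ conjugate to $\theta$. The Hamiltonian becomes $H_0+R$, with
\[
H_0=\Omega I+\eps^{-2}{\cal U}_0(X,\eps A)+\frac{P^2}{2M}+\la\bar\zeta,\nu\zeta\ra ,
\]
and the Poisson bracket becomes
\[
\{u,S\}=u_\theta S_I-u_IS_\theta+\eps(u_XS_P-u_PS_X)-i\la u_\zeta,S_{\bar\zeta}\ra+i\la u_{\bar\zeta},S_\zeta\ra .
\]
For $0\le\alpha\le1$ let ${\cal O}_\alpha$ be the domain where $|{\rm Im}\,X|<\kappa(1+\alpha)$, the norms of $P$, $\zeta$ and $\bar\zeta$ are less than $1+\alpha$, $|A|<1$, and $\theta$ is real. Let $|\cdot|_\alpha$ be the supremum over ${\cal O}_\alpha$, and let $\partial$ be the gradient in $(X,P,\zeta,\bar\zeta)$. Cauchy's estimate reads $|\partial u|_{\alpha-\delta}\le C|u|_\alpha/\delta$. By (P1) and Eq.~(\ref{U0}),
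\[
|R|_1+|\partial R|_1\le C\eps,\qquad |\partial H_0|_1\le C .
\]
The projection $\Pi$ is a finite combination of weighted averages over $\theta$ and over the phases of $A$, $\zeta$ and $\bar\zeta$. Hence $|\Pi u|_\alpha\le C|u|_\alpha$.

{\em Homological equation.} Given $Z=\Pi R$, we solve
\begin{equation} \label{hom}
\Omega S_\theta-i\la S_\zeta,\nu\zeta\ra+i\la S_{\bar\zeta},\nu\bar\zeta\ra=Z
\end{equation}
term by term, with $X$, $P$ and $A$ as parameters. By (P2) only finitely many harmonics $e^{il\theta}$ occur. Terms without $\zeta$ and $\bar\zeta$ are divided by $il\Omega\ne0$. Linear terms require the inverses of $\nu\pm l\Omega$ with $|l|\le3$. Quadratic terms $\la\zeta,\Xi\zeta\ra$ and $\la\bar\zeta,\Xi\bar\zeta\ra$ require the inverses of
\[
\Xi\mapsto\nu\Xi+\Xi\nu\pm l\Omega\,\Xi,\qquad |l|\le1 .
\]
Left and right multiplication by $\nu$ commute, so the spectrum of their sum lies in $\Sigma+\Sigma$. By (N1) and (N2), all these inverses exist for real $X$. They are uniformly bounded, because $\nu(X+h)$ is orthogonally equivalent to $\nu(X)$. They remain so in the strip if $\kappa$ is small. Thus $|S|_\alpha\le C|Z|_\alpha$. The function $S$ is real for real data and satisfies (P1) and (P2).

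{\em One step.} Let $\Theta_u$ be the flow of $S$; it fixes $\theta$ and $A$. If $|Z|_\alpha/\delta^2$ is small, then for $|u|\le1$ the flow maps ${\cal O}_{\alpha-2\delta}$ into ${\cal O}_{\alpha-\delta}$ and moves points by at most $C|Z|_\alpha/\delta$. We have
\[
(H_0+R)\circ\Theta_1=H_0+(R-Z)+\tilde R,
\]
where
\[
\tilde R=\int_0^1\Big[Z-Z\circ\Theta_u+\big(\{H_0,S\}+Z+\{R,S\}\big)\circ\Theta_u\Big]du .
\]
By Eq.~(\ref{hom}), $\{H_0,S\}+Z=\eps(\partial_XH_0\,S_P-\partial_PH_0\,S_X)$. Therefore
\begin{equation} \label{step}
|\tilde R|_{\alpha-2\delta}+|\Pi\tilde R|_{\alpha-2\delta}
\le C\left(\frac{|Z|_\alpha}{\delta^2}+\frac{\eps+|\partial R|_\alpha}{\delta}\right)|Z|_\alpha .
\end{equation}
The new remainder $R-Z+\tilde R$ has the projection $\Pi\tilde R$. It satisfies (P1) and (P2), because the Taylor coefficients in $u$ of the integrand are iterated brackets with $S$, and these have both properties.

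{\em Iteration.} At step $n=0,1,\dots$ take
\[
\delta_n=2^{-n/2}/25+C_3\eps,\qquad \alpha_0=1,\qquad \alpha_{n+1}=\alpha_n-3\delta_n .
\]
We claim that $|Z|_{\alpha_n}\le C_1\eps2^{-n}$ and $|\partial R|_{\alpha_n}\le C_2\eps$, where $C_1$ is fixed by the case $n=0$. Suppose that at all earlier steps the right side of Eq.~(\ref{step}) was at most $|Z|_\alpha/2$. This gives the first bound. It also shows that step $n'<n$ increased $|\partial R|$ by at most $C|Z|/\delta_{n'}\le25CC_1\eps2^{-n'/2}$. These increments are summable, which fixes $C_2$ independently of $C_3$. At step $n$, the factor multiplying $|Z|_\alpha$ in Eq.~(\ref{step}) is then at most
\[
C\big[625C_1\eps+(1+C_2)/C_3\big].
\]
This is less than $1/2$ if we take first $C_3$ large and then $\eps$ small. The induction is complete.

We stop after $\lfloor1/(6C_3\eps)\rfloor$ steps, when still $3\sum\delta_n<1$. On ${\cal O}_0$ we then have $|R|\le C\eps$ and $|\Pi R|\le C\eps e^{-c_1/\eps}$. The total displacement is $O(\eps)$. That of $X$ is $O(\eps^2)$, because of the factor $\eps$ in the bracket. All displacements vanish to second order at $y=0$, and $R$ vanishes to third order. Applying Schwarz's lemma and undoing the scaling gives the statement. \eop

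\subsection{Long times} \label{sec:long}

We now prove Theorem \ref{th:long}. For the given amplitude $A$, choose
\[
\eps=\frac{c_1}{4\ln(1/A)},
\]
so that $e^{-c_1/\eps}=A^4$. For real $X$ and $|y|\le3\eps/4$, Cauchy's estimate shows that the Jacobian of the transformation in Lemma \ref{lem:nf} is the identity up to $O(\eps)$. So the transformation is invertible there, and the error caused by replacing $b_j$ with $B_j$ is still $O(A^4)$ in the new variables.

We start at $t_1=\tau_1/A$, with a fixed $\tau_1\ge\tau_s$ chosen below. At that time Eq.~(\ref{stage1}) also holds for the new variables. We consider
\[
t_1\le t\le c_2\eps/A^2,
\]
with a small $c_2\le1$, for as long as $|P|\le\eps/2$ and $\|\zeta\|\le3A^2/\eps$.

{\em Phonons and internal modes.} By Eq.~(\ref{nf}) and Cauchy's estimate,
\begin{equation} \label{comp}
|R_{krs}|\le C\eps^3(A/\eps)^k(\|\zeta\|/\eps)^{r+s},
\end{equation}
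and the terms contained in $\Pi R$ have an additional factor $A^4$. Hamilton's equations give
\[
\frac{d}{dt}\|\zeta\|^2=i\sum_{k,r,s}(r-s)R_{krs}+O(A^4\|\zeta\|).
\]
Outside $\Pi R$, a term with $r\ne s$ has either $r+s=1$ and $k\ge4$, or $r+s=2$ and $k\ge2$, or $r+s\ge3$. Hence
\[
\frac{d}{dt}\|\zeta\|\le C\Big(\frac{A^4}{\eps^2}+\frac{A^2}{\eps}\|\zeta\|+\|\zeta\|^2\Big)\le Cz^2,\qquad z=\|\zeta\|+\frac{A^2}{\eps}.
\]
For small $A$ we have $z(t_1)\le2A^2/\eps$, and so $1/z\ge\eps/(2A^2)-Ct$. If $c_2$ is small, this gives
\begin{equation} \label{zeta}
\|\zeta\|\le2A^2/\eps .
\end{equation}
Thus the assumed bound on $\zeta$ is never reached.

{\em Energy.} We have $\dot H=\Omega R_\theta+O(A^4)$. By (P2) and Bernstein's inequality, $\partial_\theta$ multiplies the bound (\ref{comp}) by at most $k$. Outside $\Pi R$, a $\theta$-dependent term has either $r+s\le1$ and $k\ge4$, or $r+s\ge2$ and $k\ge1$. Hence
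\[
|\dot H|\le C(A^4/\eps+A\|\zeta\|^2)\le CA^4/\eps .
\]
By Eq.~(\ref{stage1}), $H(t_1)=A^2{\cal E}+O(A^3)$. So $H=A^2[{\cal E}+O(c_2)]$ for small $A$. Using Eqs.~(\ref{U0}), (\ref{nf}) and (\ref{zeta}), we obtain
\begin{align}
\frac{P^2}{2M}\,[1+O(P)]&=A^2\big[{\cal E}-U(X)+O(c_2+A|X|)\big], \label{en}\\
\dot X&=P/M+O(P^2+A^2). \label{vel}
\end{align}
The constants here do not depend on $\tau_1$ or $c_2$, once $A$ is small enough. Returning to the original variables, we also have
\begin{equation} \label{back}
\sup_n|\phi_n-K_n(X)|\le C(A+P^2).
\end{equation}

{\em Case (b).} Take $\tau_1=\tau_s$. For small $c_2$ the right side of Eq.~(\ref{en}) is negative at $X_\pm$. So $X$ stays between these points, and $P=O(A)$. With Eq.~(\ref{back}), this gives the claim for $t\ge\tau_s/A$. The confinement to $[X_-,X_+]$ in (b) refers to these times; during the switch-on, the profile estimate holds with $X=Y(At)$ by Theorem \ref{th:short}.

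{\em Case (a).} By Lemma \ref{lem:sum}, the right side of Eq.~(\ref{en}) equals $A^2\Gamma X[1+O(1/X+A)]$. Fix a large $X_*$, and choose $\tau_1$ with $Y(\tau_1)>X_*+1$ and $Y'(\tau_1)>0$. While $X\ge X_*$, Eq.~(\ref{en}) shows that $|P|$ is comparable to $A\sqrt X$. So $P$ cannot change sign, and Eq.~(\ref{vel}) gives $\dot X=(P/M)[1+O(P)]>0$. Thus $X$ increases and stays above $X_*$.

In terms of $\xi$ from Eq.~(\ref{xi}), Eqs.~(\ref{en}) and (\ref{vel}) give
\begin{equation} \label{root}
\frac{d}{dt}\sqrt\xi=\sqrt a\,\Big[1+O\big(1/\xi+A\sqrt\xi\big)\Big].
\end{equation}
The error term is small, because $X_*$ is large and $A\sqrt\xi\le C\eps$. Hence $\sqrt\xi$ is comparable to $At$, and $P\le CA^2t\le Cc_2\eps$. For small $c_2$ the assumed bound on $P$ is therefore never reached, and the solution exists on the whole interval.

Inserting this estimate of $\sqrt\xi$ in Eq.~(\ref{root}) and integrating, we find
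\[
\sqrt\xi=\sqrt a\,t+O(1+A^3t^2).
\]
Squaring gives $X=at^2+O(At+A^4t^3)$. Together with Eq.~(\ref{back}), this proves Eq.~(\ref{law}) for $t\ge t_1$. For $t\le t_1$ we take $X=Y(At)$ and use Theorem \ref{th:short}. \eop

\subsection{Influence of the parameters}

We now compare Eq.~(\ref{acc}) with the observations of \cite{DKS}. Their main example has $h=0.6$ and $\Omega=0.5$. The spectrum they report has internal modes at $1.32$ and $1.73$ and the band edge at $1.795$. According to these values, the example satisfies (N1) and (N2).

The coefficient $a$ is proportional to $A^2$ and independent of $\varphi$ and $X_0$, as observed. It is also independent of $u_0$ and of the shape of the switch-on. For $\Omega<\min(m_1,m_2)$ the softer vacuum expands, as it does under radiation \cite{Rom}. Asymmetry of the potential is not sufficient: if $m_1=m_2$, there is no mean force of order $A^2$. This agrees with the absence of undamped transport found in \cite{QSS} for a periodic potential, whose vacua are all equivalent.

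The spacing enters Eq.~(\ref{acc}) only through $\mu$, which does not depend on $\Omega$. The curves $\ln a(\Omega)$ for different $h$ are therefore exactly parallel. By Eq.~(\ref{arc}), each lies strictly below the continuum curve, so the independence of $h$ reported in \cite{DKS} is exact for the force but only approximate for the acceleration. For Eq.~(\ref{poly}), elementary integration gives $M_0\approx1.304$ and $\int gg'^2d\phi\approx1.298$. Thus
\begin{equation}
a\approx\frac{A^2}{10.43}\left(\frac1{3.222-\Omega^2}-\frac1{17.43-\Omega^2}\right)\big[1-0.083\,h^2+O(h^4)\big].
\end{equation}
The quadratic term is about $0.7\%$, $3\%$ and $7\%$ for $h=0.3$, $0.6$ and $0.9$. We have not bounded the $O(h^4)$ term at these spacings; the exact factor is given by Eq.~(\ref{arc}).

Finally, Eq.~(\ref{acc}) has no singularity at an internal mode frequency or at half of it. The peaks seen there in \cite{DKS}, at finite amplitude and after a sudden switch-on, are thus not part of the leading coefficient obtained here. Our estimates are not uniform near such resonances, and they do not describe these peaks.

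\section{Conclusions} \label{sec:Concl}

Uniformly accelerated ratchet motion of PNp-free kinks was derived from the equations of the infinite undamped lattice. Under non-resonance conditions it lasts at least for a time of order $A^{-2}/\ln(1/A)$, and its coefficient is given by Eq.~(\ref{acc}).

Two exact identities account for the weak influence of discreteness. By Lemma \ref{lem:sum}, the work done on the kink over one lattice period is fixed by the susceptibilities of the two vacua, which do not depend on $h$. By Eq.~(\ref{chord}), the distance between two kinks one site apart is fixed by the continuum mass. The lattice can therefore affect $a$ only through the bending of the curve of static kinks.

The periodic part of $U$ is a lattice relief induced by the force itself. It is exponentially small as $h\to0$. If it creates wells at larger $h$, Theorem \ref{th:long}(b) shows that they trap the kink once the force is fully on, although the static PNp is zero. We have not determined for which parameters such wells exist.

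Three questions remain open. A sudden switch-on leaves free oscillations of order $A$ in both vacua and is not covered by our proof. When $2\Omega$ or $3\Omega$ lies in a phonon band, we obtain Eq.~(\ref{acc}) only through Theorem \ref{th:short} and Eq.~(\ref{Yas}), that is, on times of order $1/A$. The motion beyond the range (\ref{time}), where radiation by the moving kink is expected to matter, is also not described.

\begin{thebibliography}{99}

\bibitem{Reimann} P. Reimann, Phys. Rep. {\bf 361}, 57 (2002).
\bibitem{Marchesoni} F. Marchesoni, Phys. Rev. Lett. {\bf 77}, 2364 (1996).
\bibitem{SQ} M. Salerno and N. R. Quintero, Phys. Rev. E {\bf 65}, 025602(R) (2002).
\bibitem{QSS} N. R. Quintero, B. S\'anchez-Rey, and M. Salerno, Phys. Rev. E {\bf 72}, 016610 (2005); arXiv:nlin/0405023.
\bibitem{ZS} Y. Zolotaryuk and M. Salerno, Phys. Rev. E {\bf 73}, 066621 (2006).
\bibitem{CSS} J. Cuevas, B. S\'anchez-Rey, and M. Salerno, {\em Regular and chaotic transport of discrete solitons in asymmetric potentials}, arXiv:1011.4707.
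\bibitem{SQCA} B. S\'anchez-Rey, N. R. Quintero, J. Cuevas-Maraver, and M. A. Alejo, {\em Collective coordinates theory for discrete soliton ratchets in the sine-Gordon model}, arXiv:1406.7656.
\bibitem{SW} J. M. Speight and R. S. Ward, Nonlinearity {\bf 7}, 475 (1994).
\bibitem{Sp97} J. M. Speight, Nonlinearity {\bf 10}, 1615 (1997); arXiv:patt-sol/9703005.
\bibitem{Sp99} J. M. Speight, Nonlinearity {\bf 12}, 1373 (1999).
\bibitem{Saadatmand} D. Saadatmand, A. Piloyan, D. Amundsen, and A. Moradi Marjaneh, {\em A resonance in phonons scattering off a kink in the absence of a Peierls-Nabarro potential}, arXiv:2607.01450.
\bibitem{DKS} S. V. Dmitriev, A. Khare, and S. V. Suchkov, {\em Kink ratchets in the Klein-Gordon lattice free of the Peierls-Nabarro potential}, arXiv:0911.1515.
\bibitem{Rom} T. Roma\'nczukiewicz, {\em Could the primordial radiation be responsible for vanishing of topological defects?}, arXiv:1706.05192.
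\bibitem{VAS} R. B. Vilhena, P. P. Avelino, and C. dos Santos, {\em Dynamics of biased domain walls: the rocket effect}, arXiv:2607.09432.
\bibitem{LL} L. D. Landau and E. M. Lifshitz, {\em Mechanics}, 3rd ed. (Pergamon, Oxford, 1976), Sec. 30.
\bibitem{KGP} Yu. S. Kivshar, N. Gr{\o}nbech-Jensen, and R. D. Parmentier, Phys. Rev. E {\bf 49}, 4542 (1994).
\bibitem{AQM} R. Alvarez-Nodarse, N. R. Quintero, and F. G. Mertens, Phys. Rev. E {\bf 90}, 042916 (2014).
\bibitem{Neishtadt} A. I. Neishtadt, J. Appl. Math. Mech. {\bf 48}, 133 (1984).
\bibitem{BGG} G. Benettin, L. Galgani, and A. Giorgilli, Commun. Math. Phys. {\bf 113}, 87 (1987); {\bf 121}, 557 (1989).
\bibitem{GL} V. Gelfreich and L. Lerman, Nonlinearity {\bf 15}, 447 (2002).
\bibitem{KW} K. U. Kristiansen and C. Wulff, {\em Exponential estimates of symplectic slow manifolds}, arXiv:1208.4219.
\bibitem{Milnor} J. Milnor, {\em Dynamics in One Complex Variable}, 3rd ed. (Princeton University Press, Princeton, 2006), Sec. 8.
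\bibitem{OS} O. H. Olsen and M. R. Samuelsen, Phys. Rev. B {\bf 28}, 210 (1983).
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. {\bf 5}, 435 (1950).

\end{thebibliography}

\end{document}
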